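\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Ex}[Thm]{Example}

\let\epsilon\varepsilon
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\diam}{\mathrm{diam}}

\title[Rigidity for essentially distinct $\delta$-tubes]{A short proof of rigidity for essentially distinct $\delta$-tubes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The union of $N$ essentially distinct $\delta$-tubes in $\R^n$ has volume $\gtrsim\sqrt N\delta^{n-1}$. Qiuyu Ren proved that if this bound is attained up to a factor $C$, then a positive proportion of the tubes lie in one convex cylinder of comparable volume. We give a short elementary proof, with constants polynomial in $C$. The convex set is obtained from a random walk of at most $2n$ steps. The same argument proves Ren's inverse theorem for the X-ray transform.
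\end{abstract}

\maketitle

\section{Introduction}
The Kakeya conjecture predicts that a compact subset of $\R^n$ with a unit segment in every direction has dimension $n$. Work on it, including the proof for $n=3$ by Wang and Zahl \cite{WZ}, proceeds through lower bounds for the volume of a union of thin tubes with separated directions. Ren \cite{Ren} determined what happens when the tubes are only required to differ substantially from one another.

A \textbf{$\delta$-tube} is a closed solid circular cylinder in $\R^n$ of radius $\delta/2$ and height $1$. Its \textbf{axis} is its central unit segment, and its \textbf{center} and \textbf{direction} are those of the axis. Fix $0<c_0<1$. The tubes of a collection are \textbf{essentially distinct} if any two of them satisfy $|T\cap T'|\le c_0|T|$.

Ren found the sharp lower bound for the volume of the union of $N$ such tubes, and described the collections that attain it up to a constant. The difficult case is that of small $N$, where the bound is $\sqrt N\delta^{n-1}$. The main theorem \cite[Theorem~4.5]{Ren} says that a positive proportion of the tubes must then lie in a convex cylinder of about that volume.

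The proof in \cite{Ren} is the only one we know of. It controls the directions of the tubes by the arithmetic projection estimate of Katz and Tao \cite{KT}, and converts the count of tubes into an X-ray integral in $\R^{n-1}$. It then proves an inverse theorem for the X-ray transform, using star-shaped approximations, an iterative search for a large simplex, and a decay estimate for intersections of cones. An earlier inverse theorem of the same kind, for convolution with a paraboloid and with polynomial bounds, is due to Christ \cite{ChristQE}.

We replace all of these steps by one argument in $\R^n$. Let $A$ be the set of points that lie in many tubes. By Cauchy--Schwarz, a random walk with steps $t_iv_i$, where $v_i\in A-A$ and $|t_i|\le1$, has a good chance of ending in $A$ if it starts there. So $A$ fills a good part of some translate of the parallelepiped $Q$ spanned by $\pm v_1,\dots,\pm v_n$. By linear dependence and symmetry we may also assume that $v_{n+1}\in Q$, and this prevents $Q$ from being small.

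Section~\ref{bound} proves the volume bound, and Section~\ref{large} deduces rigidity for large $N$. The main theorem is stated in Section~\ref{small}. Section~\ref{lemma} contains the random walk argument, which is the new ingredient, and Section~\ref{X-ray} applies it to the X-ray transform. The main theorem is proved in Section~\ref{pf}, using only Sections~\ref{bound} and~\ref{lemma}. No result of \cite{Ren} is assumed.

\vspace{10pt}

In what follows $n\ge2$ and $0<\delta<1/100$, and $\T$ is a finite nonempty collection of essentially distinct $\delta$-tubes in $\R^n$. We put
\[
N=\#\T,\qquad U=\bigcup_{T\in\T}T,\qquad \mu=\sum_{T\in\T}1_T,\qquad \tau=|T|\sim\delta^{n-1}.
\]
Here $|\cdot|$ is Lebesgue measure of the appropriate dimension. Unless we say otherwise, the constants in $\lesssim$, $\gtrsim$ and $\sim$ depend only on $n$ and $c_0$. An $r$-cap is the set of directions within angle $r$ of a given one, and $B(x,r)$ is an open ball. Parallelepipeds are closed and have positive volume.

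\section{Sharp bound for the volume}\label{bound}
We count pairs of points that lie in a common tube. This is a form of the classical argument of Drury \cite{Drury} and Bourgain \cite{Bourgain}, which rests on the fact that two points determine a line.

\begin{Lem}\label{lem:two}
For any point $x$ and direction $e$, there are $\lesssim1$ tubes of $\T$ that contain $x$ and make an angle $\theta$ with $e$ such that $\sin\theta\le16\delta$. In particular, if $|x-y|\ge1/16$, then $\lesssim1$ tubes of $\T$ contain both $x$ and $y$.
\end{Lem}
\begin{proof}
These tubes lie in the cylinder with center $x$, direction $e$, radius $17\delta$ and height $4$. Stretch $e^\perp$ by the factor $1/\delta$. The tubes become convex bodies of a fixed volume $v\sim1$ in a ball of radius $20$, and their pairwise symmetric differences have volume at least $2(1-c_0)v$. By the Blaschke selection theorem \cite[\S1.8]{Schneider}, the indicator functions of the convex bodies in a fixed ball form a totally bounded subset of $L^1$. Hence there are $\lesssim1$ such tubes. For the second assertion, take $e$ parallel to $y-x$. A tube containing both points has $\sin\theta\le\delta/|x-y|$.
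\end{proof}

\begin{Lem}\label{lem:pairs}
Let
\[
A=\Big\{\,x\in U\colon\mu(x)\ge\frac{N\tau}{2|U|}\,\Big\},\qquad G=\bigcup_{T\in\T}(T\cap A)\times(T\cap A).
\]
Then $|G|\gtrsim N\tau^2$.
\end{Lem}
\begin{proof}
We have $\sum_T|T\cap A|=N\tau-\int_{U\setminus A}\mu\ge N\tau/2$. By Cauchy--Schwarz, $\sum_T|T\cap A|^2\ge N\tau^2/4$. In each $T\times T$, the pairs with $|x-y|<1/16$ have measure at most $\tau^2/8$. After we delete them, the measures of the sets $(T\cap A)\times(T\cap A)$ still add up to at least $N\tau^2/8$. By Lemma~\ref{lem:two}, each remaining pair is counted $\lesssim1$ times.
\end{proof}

\begin{Thm}[{\cite[Theorem~2.1]{Ren}}]\label{thm:bound}
We have $|U|\gtrsim\max(\sqrt N\delta^{n-1},\,N\delta^{2n-2})$.
\end{Thm}
\begin{proof}
The first bound holds because $G\subset U\times U$. For the second, cover the directions by $\lesssim\delta^{1-n}$ $\delta$-caps. Lemma~\ref{lem:two} gives $\mu\lesssim\delta^{1-n}$, so $N\tau=\int\mu\lesssim\delta^{1-n}|U|$.
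\end{proof}

The bound is attained up to a constant by Example~\ref{ex} below when $N\lesssim\delta^{2-2n}$, and by disjoint translates of that example for larger $N$.

We shall also need to localize. Tile $\R^n$ by a grid of half-open cubes of diameter $1/10$, and order the two endpoints of each axis arbitrarily. Put two tubes in the same \textbf{cluster} if their first endpoints lie in the same cube and their second endpoints lie in the same cube. Let $\T_j$ be the clusters, with cardinalities $N_j$ and unions $U_j$. Each $U_j$ meets $\lesssim1$ of the others, so $\sum_j|U_j|\lesssim|U|$.

Call $\T_j$ \textbf{dense} if $N_j\ge\frac12N|U_j|/\sum_i|U_i|$. The other clusters contain at most $N/2$ tubes in total, so the dense ones contain at least $N/2$. By Theorem~\ref{thm:bound}, every dense cluster satisfies
\begin{equation}\label{eq:dense}
\sqrt{N_j}\,\delta^{n-1}\lesssim|U_j|\lesssim\frac{N_j}{N}|U|.
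\end{equation}

\section{Rigidity for large \texorpdfstring{$N$}{N}}\label{large}
For large $N$, the inverse theorem follows from \eqref{eq:dense} and the pigeonhole principle. This section is not used later.

\begin{Def}[{\cite[Definition~3.2]{Ren}}]
Let $0<\epsilon_0<1$ and $\lambda_0>0$. A subcollection of $\T$ is an \textbf{$(\epsilon_0,\lambda_0)$-good configuration} if it has the following two properties.
\begin{enumerate}[(a)]
\item For some point $O$, the vector from $O$ to the center of each tube has a component of length at most $\epsilon_0$ along that tube, and at most $1/2$ orthogonal to it.
\item It splits into at least $\sqrt{\lambda_0}\,\delta^{1-n}$ groups of at least $\sqrt{\lambda_0}\,\delta^{1-n}$ tubes each. The directions in each group lie in an $\epsilon_0\delta$-cap, and the centers of these caps make pairwise angles greater than $\delta$.
\end{enumerate}
\end{Def}

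\begin{Thm}[{\cite[Theorem~3.3]{Ren}}]
Suppose $|U|\le CN\delta^{2n-2}$, and let $0<\epsilon_0<1$. Then $\T$ contains $\gtrsim N\delta^{2n-2}$ $(\epsilon_0,\lambda_0)$-good configurations with pairwise disjoint unions, where $\lambda_0>0$ depends only on $C,\epsilon_0,n,c_0$.
\end{Thm}
\begin{proof}
Since $|U_j|\lesssim1$, Lemma~\ref{lem:two} shows that a cluster has $\lesssim\delta^{1-n}$ tubes with direction in any given $\delta$-cap. Hence $N_j\lesssim\delta^{2-2n}$, and there are $\gtrsim N\delta^{2n-2}$ dense clusters. Choose greedily $\gtrsim N\delta^{2n-2}$ of them with disjoint unions. By \eqref{eq:dense}, each has $N_j\gtrsim C^{-2}\delta^{2-2n}$.

We find a good configuration in each chosen cluster, much as in \cite[Lemma~3.7]{Ren}. For the rest of this proof, constants may depend on $C$ and $\epsilon_0$. Some ball $B(O,\epsilon_0/2)$ contains the centers of $\gtrsim\delta^{2-2n}$ tubes of the cluster, and these tubes satisfy (a). Take an $\epsilon_0\delta$-separated set of directions that is maximal under inclusion, and assign each of these tubes to a member within angle $\epsilon_0\delta$ of it. There are $\lesssim\delta^{1-n}$ members, and each receives $\lesssim\delta^{1-n}$ tubes. So $\gtrsim\delta^{1-n}$ members receive $\gtrsim\delta^{1-n}$ tubes each. Among these, choose greedily $\gtrsim\delta^{1-n}$ with pairwise angles greater than $\delta$. Their tubes satisfy (b).
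\end{proof}

\section{Rigidity for small \texorpdfstring{$N$}{N}}\label{small}
We now consider collections for which
\begin{equation}\label{eq:small}
|U|\le C\sqrt N\delta^{n-1},
\end{equation}
where we may assume $C\ge1$. A set is \textbf{$9\delta$-discretized} if it is a union of balls of radius $9\delta$. Convex sets of this kind give many examples; compare \cite[Theorem~4.3]{Ren}.

\begin{Ex}\label{ex}
Let $E\subset\R^{n-1}$ be convex and $9\delta$-discretized, with $\diam(E)\le1$. Translate it so that $B(0,9\delta)\subset E$. Let $L$ be a large constant and let $S$ be a maximal $L\delta$-separated subset of $\frac12E$, so that $\#S\gtrsim|E|\delta^{1-n}$. For each $(a,b)\in S\times S$, choose a $\delta$-tube whose axis lies on the segment from $(a,1/2)$ to $(b,3/2)$. All these tubes lie in $E\times[0,2]$.

The horizontal displacement between two of the segments is an affine function of the height, and has norm at least $L\delta$ at one end. The two tubes can therefore meet only in a range of heights of length $O(1/L)$. For $L$ large we obtain $N=(\#S)^2$ essentially distinct tubes with $|U|\le2|E|\lesssim\sqrt N\delta^{n-1}$.
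\end{Ex}

The main theorem is the converse. For fixed $C$ it is \cite[Theorem~4.5]{Ren}. The polynomial dependence on $C$ appears to be new, and we have not tried to optimize the exponents.

\begin{Thm}\label{thm:small}
If \eqref{eq:small} holds, then there is a convex $9\delta$-discretized set $E\subset\R^{n-1}$ with $\diam(E)\le1$ and
\[
C^{-4n-1}\sqrt N\delta^{n-1}\lesssim|E|\lesssim C^{8n(n+1)+1}\sqrt N\delta^{n-1},
\]
such that some congruent copy of $E\times[0,2]$ contains $\gtrsim C^{-8n-2}N$ tubes of $\T$.
\end{Thm}

\section{Lemmas}\label{lemma}
The first lemma produces the convex set. Its ingredients are familiar from other settings. Composing one-parameter averages to fill out a set of full dimension is the idea behind Christ's method of refinements \cite{ChristCCC}. The inequality $p_{2k}\ge p_k^2$ below is the easy case of the Blakley--Roy inequality \cite{BR}. The use of symmetry resembles backwards analysis \cite{Seidel}, and also the treatment of random simplices by Balko, Jel\'inek, Valtr and Walczak \cite{BJVW}.

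\begin{Lem}\label{lem:walk}
Let $A\subset\R^n$ be a Borel set with $|A|=1$. Let $x,y,z$ be uniform in $A$ and $t$ uniform in $[-1,1]$, all independent. Put
\[
p=\PP\big(x+t(y-z)\in A\big),\qquad M=\sup_P\frac{|A\cap P|^2}{|P|},
\]
where $P$ ranges over all parallelepipeds. Then $p^{2n}\le(n+1)M$.
\end{Lem}
\begin{proof}
Let $(t_i,y_i,z_i)$, $i\ge1$, be copies of $(t,y,z)$, independent of each other and of $x$. Write
\[
v_i=y_i-z_i,\qquad S_k=t_1v_1+\dots+t_kv_k,\qquad p_k=\PP(x+S_k\in A).
\]
If $S_k'$ is an independent copy of $S_k$, then $S_k-S_k'$ has the law of $S_{2k}$. By Cauchy--Schwarz,
\[
p_k^2=\Big(\int_A\EE\,1_A(u+S_k)\,du\Big)^2\le\EE\int_{\R^n}1_A(u+S_k)1_A(u+S_k')\,du=p_{2k}.
\]
From now on let $k$ be the power of $2$ with $n<k\le2n$. Then $p_k\ge p^k\ge p^{2n}$.

Take a nontrivial linear relation among $v_1,\dots,v_{n+1}$ and divide it by a coefficient of largest absolute value. This shows that one of these vectors is a combination of the other $n$ with coefficients in $[-1,1]$. Permuting the pairs $(t_i,v_i)$, $i\le n+1$, changes neither their joint law nor $S_k$. Therefore
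\begin{equation}\label{eq:sym}
p_k\le(n+1)\,\PP\big(x+S_k\in A\text{ and }v_{n+1}\in Q\big),\qquad Q=\Big\{\sum_{i=1}^ns_iv_i\colon|s_i|\le1\Big\}.
\end{equation}
The $v_i$ are independent and have densities, so $|Q|>0$ almost surely. By the definition of $M$, every translate of $Q$ meets $A$ in measure at most $\sqrt{M|Q|}$.

To estimate the probability in \eqref{eq:sym}, integrate first in $t_1,\dots,t_n$ with all other variables fixed. This does not affect $Q$ or $v_{n+1}$. The point $x+S_k$ is uniform in a translate of $Q$, so it lies in $A$ with probability at most $\sqrt{M/|Q|}$. Integrate next in $y_{n+1}$. The event $v_{n+1}\in Q$ has probability $|A\cap(z_{n+1}+Q)|\le\sqrt{M|Q|}$. Thus
\[
\frac{p_k}{n+1}\le\EE\Big[\sqrt{M/|Q|}\;1_Q(v_{n+1})\Big]\le\EE\Big[\sqrt{M/|Q|}\,\sqrt{M|Q|}\Big]=M.\qedhere
\]
\end{proof}

To bound $p$ from below, we use the standard passage from a small partial sumset to large additive energy (see \cite[Chapter~2]{TV}). For planar sets and $A=V$, the hypothesis of the next lemma is essentially a lower bound on the convexity measure of Rahtu, Salo and Heikkil\"a \cite{RSH}.

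\begin{Lem}\label{lem:segments}
Let $A\subset V\subset\R^n$ be Borel sets with $0<|V|<\infty$, and let $\epsilon>0$. Suppose that
\begin{equation}\label{eq:segments}
\int_0^1\int_A\int_A1_V\big((1-s)x+sy\big)\,dx\,dy\,ds\ge\epsilon|V|^2.
\end{equation}
Then some parallelepiped $P$ satisfies $|A\cap P|\gtrsim\epsilon^{4n}\max(|V|,|P|)$.
\end{Lem}
\begin{proof}
Rescale so that $|A|=1$; then $|V|\ge1$. Let $x,y,z$ and $p$ be as in Lemma~\ref{lem:walk}. For fixed $t$, the point $x+ty$ has density $h_t(u)=\EE\,1_A(u-ty)$, and
\[
\int h_t^2=\EE\int1_A(u-ty)1_A(u-tz)\,du=\PP\big(x+t(y-z)\in A\big).
\]
The right side is even in $t$, so $\int_0^1\int h_t^2\,du\,dt=p$.

By symmetry, the range $0\le s\le1/2$ contributes half of the integral in \eqref{eq:segments}. In this range substitute $s=t/(1+t)$, so that $(1-s)x+sy=(x+ty)/(1+t)$ and $ds\le dt$. Cauchy--Schwarz gives
\[
\frac\epsilon2|V|^2\le\int_0^1\int_{(1+t)V}h_t(u)\,du\,dt\le\big(2^n|V|\,p\big)^{1/2}.
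\]
Hence $p\gtrsim\epsilon^2|V|^3$. By Lemma~\ref{lem:walk} and $|V|\ge1$, some parallelepiped $P$ satisfies $|A\cap P|^2\gtrsim\epsilon^{4n}|V||P|$. The lemma follows because $|A\cap P|\le\min(|V|,|P|)$.
\end{proof}

The last lemma is a standard fact about convex bodies.

\begin{Lem}\label{lem:dilate}
Let $T$ be a convex body and $P$ a parallelepiped in $\R^n$ with $|T\cap P|\ge\eta|T|>0$. Then $T$ lies in the dilate of $P$ about its center by the factor $1+2n/\eta$.
\end{Lem}
\begin{proof}
Consider one of the $n$ slabs whose intersection is $P$. Let $a$ be its width, and let $b$ be the width of $T$ in the same direction. A section of $T$ parallel to the slab, of area $\sigma$, is the common base of two cones in $T$ of total volume $\sigma b/n$. So $\sigma\le n|T|/b$. Integrating across the slab gives $\eta|T|\le an|T|/b$, that is, $b\le na/\eta$. Since $T$ meets the slab, it lies in the concentric slab of width $a+2b\le(1+2n/\eta)a$.
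\end{proof}

\section{X-ray transform and convexity}\label{X-ray}
Lemma~\ref{lem:segments} also gives the difficult direction of Ren's theorem on the X-ray transform. Our proof of Theorem~\ref{thm:small} does not use this section.

Let $\Omega$ be the space of lines in $\R^n$. A line is specified by a direction $e\in\mathbb S^{n-1}/\{\pm1\}$ and a point $w\in e^\perp$, and we use the measure $d\ell=dw\,de$. The \textbf{convexity index} \cite[Definition~6.1]{Ren} of a measurable set $E\subset\R^n$ with $0<|E|<\infty$ is
\[
c(E)=\frac{2}{n(n+1)|E|^2}\int_\Omega|E\cap\ell|^{n+1}\,d\ell.
\]

\begin{Thm}[{cf.\ \cite[Theorem~6.6]{Ren}}]
If $c(E)\ge\epsilon>0$, then some parallelepiped $P$ satisfies $|E\cap P|\gtrsim\epsilon^{4n}\max(|E|,|P|)$.
\end{Thm}
\begin{proof}
After changing $E$ on a null set we may assume it is Borel. Take $A=V=E$. The integral over $s$ in \eqref{eq:segments} equals $|E\cap[x,y]|/|x-y|$. Writing $y-x$ in polar coordinates, we find that the left side of \eqref{eq:segments} is
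\[
\int_\Omega\int_{E\cap\ell}\int_{E\cap\ell}|x-y|^{n-2}\,|E\cap[x,y]|\,dx\,dy\,d\ell.
\]
Since $n\ge2$, the integrand is at least $|E\cap[x,y]|^{n-1}$. For almost every $\ell$, the length $L=|E\cap\ell|$ is finite. Identify such a line with $\R$. The map $x\mapsto|E\cap(-\infty,x]|$ carries Lebesgue measure on $E\cap\ell$ to Lebesgue measure on $[0,L]$. So the inner double integral is at least
\[
\int_0^L\int_0^L|a-b|^{n-1}\,da\,db=\frac{2L^{n+1}}{n(n+1)}.
\]
Thus \eqref{eq:segments} holds, and Lemma~\ref{lem:segments} applies.
\end{proof}

\section{Proof of Theorem~\ref{thm:small}}\label{pf}
As in \cite[Section~7]{Ren}, we start by localizing, and we capture whole tubes by dilating a set that they meet substantially.

Fix a dense cluster $\T_j$. By \eqref{eq:dense} and \eqref{eq:small},
\[
N_j\gtrsim C^{-2}N,\qquad|U_j|\lesssim C\sqrt{N_j}\,\delta^{n-1}.
\]
Let $A$ and $G$ be the sets of Lemma~\ref{lem:pairs} for the collection $\T_j$. Then $|G|\gtrsim N_j\tau^2\gtrsim C^{-2}|U_j|^2$. Tubes are convex, so $[x,y]\subset U_j$ whenever $(x,y)\in G$. Hence \eqref{eq:segments} holds with $V=U_j$ and $\epsilon\sim C^{-2}$. Lemma~\ref{lem:segments} gives a parallelepiped $P$ and a number $\kappa\sim C^{-8n}$, necessarily at most $1$, such that
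\[
|A\cap P|\ge\kappa|U_j|,\qquad|P|\le\kappa^{-1}|U_j|.
\]
By the definition of $A$,
\[
\sum_{T\in\T_j}|T\cap P|\ge\frac{N_j\tau}{2|U_j|}\,|A\cap P|\ge\frac\kappa2N_j\tau.
\]
So the collection $\T'=\{\,T\in\T_j\colon|T\cap P|\ge\kappa\tau/4\,\}$ satisfies
\[
\#\T'\ge\kappa N_j/4\gtrsim C^{-8n-2}N.
\]
Let $K$ be the convex hull of the tubes of $\T'$. By Lemma~\ref{lem:dilate}, $K$ lies in the dilate of $P$ by $1+8n/\kappa$. Therefore
\begin{equation}\label{eq:K}
|K|\lesssim\kappa^{-n-1}|U|\lesssim C^{8n(n+1)+1}\sqrt N\delta^{n-1}.
\end{equation}

It remains to enclose $K$ in a cylinder. Pick $T_0\in\T'$, and apply a rigid motion that takes its axis to $I=\{0\}\times[1/2,3/2]\subset\R^{n-1}\times\R$. Every tube of the cluster lies within distance $1/10+\delta/2<1/8$ of $I$, and hence so does $K$. Let $D$ be the projection of $K$ to $\R^{n-1}$. Then
\[
K\subset D\times[0,2],\qquad B(0,\delta/2)\subset D\subset B(0,1/8).
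\]
The set $\frac12K+\frac12I\subset K$ contains a vertical segment of length $1/2$ above each point of $\frac12D$. Thus $|D|\le2^n|K|$.

Take $E=D+B(0,9\delta)$. This set is convex and $9\delta$-discretized, its diameter is at most $1/4+18\delta<1$, and $E\times[0,2]$ contains every tube of $\T'$. Since $E\subset D+18D=19D$, we have $|E|\lesssim|K|$, and \eqref{eq:K} gives the upper bound on $|E|$. Finally, Theorem~\ref{thm:bound} applied to $\T'$ gives the lower bound
\[
2|E|\gtrsim\sqrt{\#\T'}\,\delta^{n-1}\gtrsim C^{-4n-1}\sqrt N\delta^{n-1}.
\]
This proves Theorem~\ref{thm:small}.\qed

\end{document}
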